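# The Banach lattices on which disjoint non-singularity is stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilokopytov proved that on an order continuous Banach lattice the disjointly non-singular (DNS) operators are strictly DNS, form an open set, and are characterized by complementing a linear topology. We show that for an arbitrary Banach lattice these three conclusions are equivalent to each other and to their analogues for dispersed subspaces, and we characterize the lattices for which they hold. Examples include lattices such as $c(L_p)$, whose order continuous part has infinite codimension. The conclusions fail for $C[0,1]$ and for every $\sigma$-Dedekind complete lattice that is not order continuous. This answers a question of González, Martínez-Abejón and Martinón in the negative.

## 1. Introduction

Scalars are real, operators are bounded and subspaces are closed. Throughout, $F$ is a Banach lattice, $E$ is a Banach space, and $[h_n]$ is the closed span of $(h_n)$.

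An operator $T:F\to E$ is *DNS* if it is not strictly singular on the span of any disjoint sequence of nonzero vectors. Equivalently, $T$ maps no normalized disjoint sequence to a null sequence [GMM, Theorems 2.8 and 2.10]. We use the following related notions.

- $T$ is *strictly DNS* if there is $r>0$ with $\liminf\|Tf_n\|\ge r$ for every normalized disjoint sequence $(f_n)$.
- $T$ is *$n$-DNS* if there is $r>0$ with $\max_i\|Tf_i\|\ge r$ for all disjoint unit vectors $f_1,\dots,f_n$.
- $T$ *complements* a linear topology $\sigma$, weaker than the norm topology, if $\|Tf\|$ is bounded away from $0$ on the unit vectors of some $\sigma$-neighborhood of $0$.
- A subspace $H$ is *(strictly) dispersed* if the quotient map $F\to F/H$ is (strictly) DNS.

The *gap* between two subspaces is the supremum of the distances from unit vectors of either subspace to the other subspace.

### Known results

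González, Martínez-Abejón and Martinón [GMM] proved that DNS operators on $L_p$, $p<\infty$, are strictly DNS and therefore form an open set. They asked about general Banach lattices.

Bilokopytov [B1] proved both statements for order continuous $F$. He also showed that in this case the DNS operators are exactly those that complement the unbounded norm (un-) topology. González and Martinón [GM] added that they are $n$-DNS for some $n$ when $F$ also has a weak unit. The weak unit was removed in [B2].

These results pass at once to lattices whose order continuous part $F^a$ has finite codimension, with the una-topology of [B1] in place of the un-topology. Such lattices are studied in [B2, §5]. To my knowledge nothing further was known, and there was no lattice for which openness was known to fail. The recent paper [CG] still states the result for order continuous lattices.

### New results

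Let $q:F\to F/F^a$ be the quotient map. Let $\tau$ be the linear topology on $F$ with basic zero neighborhoods
$$U(a,b,\varepsilon)=\{f:\ \||f|\wedge a\|+\||qf|\wedge b\|<\varepsilon\},\qquad a\in F^a_+,\quad b\in (F/F^a)^a_+,\quad\varepsilon>0 .$$
If $F$ is order continuous, then $\tau$ is the un-topology.

Call $(x_n+y_n)$ a *twisted sequence* if $(x_n)$ is disjoint in $F$, $(y_n)$ is disjoint in $F^a$, and $[x_n+y_n]$ is infinite-dimensional and dispersed.

**Theorem A.** *For every Banach lattice $F$ the following are equivalent.*

- (a) *An operator on $F$ is DNS if and only if it complements $\tau$.*
- (b) *Statement (a) holds with $\tau$ replaced by some linear topology weaker than the norm topology.*
- (c) *Every DNS operator on $F$ is $n$-DNS for some $n$.*
- (d) *Every DNS operator on $F$ is strictly DNS.*
- (e) *For every $E$, the DNS operators form an open subset of $\mathcal L(F,E)$.*
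- (f) *Every dispersed subspace of $F$ is strictly dispersed.*
- (g) *The dispersed subspaces of $F$ form a gap-open set.*
- (h) *$F/F^a$ is order continuous and $F$ contains no twisted sequence.*

Call $F$ *DNS-stable* if these conditions hold. The next theorem decides the matter for several standard classes. Recall that a KB-space is a Banach lattice containing no copy of $c_0$.

**Theorem B.**

1. *$F$ is not DNS-stable if it contains a positive disjoint sequence $(u_n)$ with norm bounded partial sums and $\inf\|qu_n\|>0$.*
2. *$F$ is DNS-stable if $F/F^a$ is order continuous and no normalized disjoint sequence in $F/F^a$ is equivalent to a disjoint sequence in $F^a$.*
3. *A $\sigma$-Dedekind complete Banach lattice is DNS-stable if and only if it is order continuous.*
4. *An AM-space $F$ is DNS-stable if and only if $\dim F/F^a<\infty$.*
5. *Let $K$ be an infinite compact Hausdorff space and $X\neq\{0\}$ a Banach lattice. Then $C(K,X)$ is DNS-stable if and only if $K$ has finitely many non-isolated points and $X$ is a KB-space.*

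The case $F=F^a$ of part 2 recovers the results quoted above. Part 5 extends them, for instance, to the lattice $c(L_p)$ of convergent sequences in $L_p$, $1\le p<\infty$. Part 3 is the converse of Bilokopytov's theorem for all Köthe function spaces and all dual lattices.

The theorems also answer three questions from [B1, §§4–5]:

- The dispersed subspaces need not form a gap-open set.
- Consequently, they cannot always be described as the subspaces on which a fixed weaker linear topology agrees with the norm topology, since such families are gap-open [B1, §2].
- Condition (f) does imply (d).

Section 8 shows that the second condition in (h) cannot be omitted. It also disproves the hypothesis, raised in [B1, §4], that the strictly dispersed subspaces form the gap interior of the dispersed ones.

### A model counterexample

Let $F=c_0(c)$. Write its elements as matrices $f(n,m)$ with row limits $f(n,\infty)$. Define $T:F\to c_0(\mathbb N^2)$ by
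$$Tf(n,m)=f(n,m)-f(n,\infty)-2^{-n}f(m,\infty).$$

Suppose that $(f_l)$ is normalized and disjoint, and that $Tf_l\to0$. The vectors $a_l=f_l(\cdot,\infty)$ are disjoint in $c_0$, and $1\le\|Tf_l\|+\frac32\|a_l\|$. So we may assume that $|a_l(m_l)|\ge\frac12$, where the $m_l$ are distinct. Put $n=m_1$. Then $f_1(n,m)\ne0$ for all large $m$. For large $l$ this forces $f_l(n,m_l)=f_l(n,\infty)=0$, and hence $|Tf_l(n,m_l)|\ge2^{-n-1}$. This contradiction shows that $T$ is DNS.

Obtain $T_N$ from $T$ by replacing $2^{-n}$ with $0$ for $n>N$. Then $T_N\to T$ in norm. For $k>N$, let $d_k$ equal $1$ on row $k$, equal $2^{-n}$ at $(n,k)$ for $n\le N$, and vanish elsewhere. The $d_k$ are disjoint and $T_Nd_k=0$. So no $T_N$ is DNS.

Placing part of each basis vector inside the supports of earlier ones resembles the construction of subspaces of $C(K)$ doing stable phase retrieval in [FOPT, §6]. Here the weights tend to zero, which causes the instability.

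## 2. Preliminaries

We use the following standard facts.

**(F1)** $F^a$ consists of those $f$ for which every disjoint sequence in $[0,|f|]$ is null. It is a closed, order continuous ideal. The lattice $F$ is order continuous if and only if $F=F^a$, and if and only if its increasing order bounded sequences converge [MN, §2.4].

**(F2)** Closed ideals of an order continuous Banach lattice are projection bands [MN, §2.4].

**(F3)** If $G$ is order continuous and $a\in G_+$, there is $\lambda\in G^*_+$ such that $\inf\{\lambda(g):0\le g\le a,\ \|g\|\ge\varepsilon\}>0$ for every $\varepsilon>0$ [MN, Theorems 2.4.8 and 2.7.8].

**(F4)** If order bounded disjoint sequences are null for a lattice seminorm, then increasing order bounded sequences are Cauchy for it [AB2, Theorem 3.22].

For $v\ge0$, the truncation $f^{[v]}=(f\wedge v)\vee(-v)$ satisfies
$$|f^{[v]}|=|f|\wedge v,\qquad |f-f^{[v]}|=(|f|-v)^+ .$$
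So when we approximate $f$ by an element $z$ of an ideal, we may assume that $|z|\le|f|$: replace $z$ by $f^{[|z|]}$.

A bounded sequence is *almost disjoint* if it differs from a disjoint sequence by a null sequence. Thus $T$ is DNS if and only if it maps no seminormalized almost disjoint sequence to a null sequence. A subspace is dispersed if and only if it contains no seminormalized almost disjoint sequence.

The first lemma is the standard disjointification; compare [AB1, Lemma 4.35] and [DOT, Theorem 3.2].

**Lemma 1.**

1. *Let $\|h_k\|\le1$, $s_k=4^k\sum_{i<k}|h_i|$ and $t_k=h_k^{[s_k]}$. There is a disjoint sequence $(x_k)$ with $|x_k|\le|h_k|$ and $\|h_k-x_k-t_k\|\le2^{-k}$.*
2. *If $(h_n)\subset F_+$ is bounded and $(qh_n)$ is disjoint, there are disjoint $u_n\in[0,h_n]$ with $qu_n=qh_n$.*

*Proof.* (1) Put $w=\sum2^{-i}|h_i|$ and $x_k=h_k-h_k^{[s_k+2^{-k}w]}$. Then $|x_k|\le|h_k|$ and $|h_k-x_k-t_k|\le2^{-k}w$. For $k<l$ we have
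$$|x_l|\le(|h_l|-4^l|h_k|)^+,\qquad |x_k|\le(|h_k|-4^{-l}|h_l|)^+ ,$$
and these two bounds are disjoint.

(2) Take $u_n=\big(h_n-2^n\sum_{i\ne n}2^{-i}h_i\big)^+$. ∎

For a sequence $g=(g_l)$ define the closed ideal
$$J(g)=\{f\in F:\ \||f|\wedge|g_l|\|\to0\}.$$
By (F1),
$$F^a\subset J(g)\quad\text{whenever $g$ is a sum of two disjoint sequences.}\tag{1}$$

**Lemma 2.** *Let $g$ be bounded. If $g$ is almost disjoint, then $\operatorname{dist}(g_k,J(g))\to0$. Conversely, if $\operatorname{dist}(g_k,J(g))\to0$, then $g$ has an almost disjoint subsequence.*

*Proof.* If $(f_l)$ is disjoint and $f_l-g_l\to0$, then every $f_k$ lies in $J(g)$. This proves the first statement.

Conversely, choose $z_k\in J(g)$ with $z_k-g_k\to0$. After scaling, $\|z_k\|\le1$. For each $i$ we have $|z_i|\wedge|z_l|\to0$. Hence a subsequence, relabelled, satisfies $|z_k|\wedge4^k\sum_{i<k}|z_i|\to0$. Apply Lemma 1(1). ∎

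**Lemma 3.** *If $(h_k)$ is basic and $[h_k]$ is not dispersed, then $(h_k)$ has a seminormalized almost disjoint block sequence.*

*Proof.* Take a normalized almost disjoint sequence $(g_l)$ in $[h_k]$. Pass to a subsequence along which every coordinate converges. The differences $g_{2l}-g_{2l-1}$ are almost disjoint and coordinatewise null, and the lower limit of their norms is at least $1$. By a gliding hump argument, a subsequence of them differs from a block sequence by a null sequence. ∎

## 3. Reduction of Theorem A

The implications (a)⇒(b) and (c)⇒(d)⇒(f) are trivial. The next three follow as in [B1, B2].

*(b)⇒(e).* A positive lower bound for $\|Tf\|$ on a fixed set of unit vectors survives small perturbations of $T$.

*(a)⇒(c).* If $f\notin U(a,b,\varepsilon)$, then $\||f|\wedge a\|\ge\varepsilon/2$ or $\||qf|\wedge b\|\ge\varepsilon/2$. For disjoint $f_i$ and a positive functional $\lambda$ we have $\sum_i\lambda(|f_i|\wedge a)\le\lambda(a)$, and similarly for $b$. So (F3) bounds the number of disjoint vectors outside $U(a,b,\varepsilon)$. Hence every operator that complements $\tau$ is $n$-DNS for some $n$. This last statement holds for every $F$.

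*(f)⇒(g).* Suppose that $\liminf\operatorname{dist}(f_n,H)\ge r$ for all normalized disjoint $(f_n)$. Then a subspace at gap less than $r$ from $H$ contains no normalized almost disjoint sequence.

Call a basic sequence $(h_k)$ *fragile* if $[h_k]$ is dispersed and, for every $\varepsilon>0$, there are $N$ and a disjoint sequence $(d_k)_{k\ge N}$ such that
$$\Big\|\sum_{k\ge N}a_k(h_k-d_k)\Big\|\le\varepsilon\Big\|\sum_{k\ge N}a_kh_k\Big\|.\tag{2}$$
Here and below, coefficient sequences $(a_k)$ are finitely supported.

**Lemma 4.** *If $F$ contains a fragile sequence, then (e) and (g) fail.*

*Proof.* Let $H=[h_k]$. Take $0<\varepsilon<1$ and $(d_k)$ as in (2), and put $D=[d_k]_{k\ge N}$. The $d_k$ are nonzero.

Let $T:F\to\ell_\infty(\Gamma)$ be the quotient map onto $F/H$ followed by an isometric embedding. Then $T$ is DNS, and (2) gives $\|T|_D\|\le\varepsilon/(1-\varepsilon)$. By the Hahn–Banach theorem, $T|_D$ has an extension $S:F\to\ell_\infty(\Gamma)$ of the same norm. The operator $T-S$ vanishes on $D$, so it is not DNS. Hence (e) fails.

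Define $V:H\to F$ by $Vh_k=h_k$ for $k<N$ and $Vh_k=d_k$ for $k\ge N$. Then $\|Vh-h\|\le\eta\|h\|$, where $\eta=(1+C)\varepsilon$ and $C$ is the basis constant. If $\eta<1$, then $VH$ is closed, is not dispersed, and has gap at most $\eta/(1-\eta)$ from $H$. Hence (g) fails. ∎

Two things remain. In Sections 4 and 5 we construct a fragile sequence whenever (h) fails, so that each of (e) and (g) implies (h). In Section 6 we prove (h)⇒(a).

## 4. The first obstruction

Put
$$\alpha(f)=\sup\{\limsup\|z_m\|:\ (z_m)\text{ disjoint in }[0,|f|]\}.$$
This is a lattice seminorm. For subadditivity, note that $0\le z\le|f|+|g|$ implies $z\le z\wedge|f|+z\wedge|g|$. Its kernel is $F^a$ and $\alpha\le\|\cdot\|$, so $\alpha(f)\le\|qf\|$.

Say that a positive sequence $(y_m)$ has *property* $(*)$ if, for every $\varepsilon>0$, there are $N$ and disjoint $t_m\in[0,y_m]$, $m\ge N$, with
$$\sup_M\Big\|\sum_{m=N}^M(y_m-t_m)\Big\|\le\varepsilon .$$

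The next lemma produces one sequence that detects every element of $[0,u]\setminus F^a$. No separability is assumed.

**Lemma 5.** *Suppose that every order bounded disjoint sequence in $F$ is $\alpha$-null. Then for each $u\in F_+$ there is a sequence $(y_m)$ in $[0,u]$ with property $(*)$ such that*
$$\liminf_m\|f\wedge y_m\|>0\qquad\text{for all }f\in[0,u]\setminus F^a .$$

*Proof.* **Step 1: an auxiliary lattice.** Let $G$ be the completion of $(F/F^a,\alpha)$, and let $\iota:F\to G$ be the natural lattice homomorphism. We claim that $G$ is order continuous.

Let $(g_n)$ be an increasing sequence in an interval $[0,g]$ of $G$, and let $\varepsilon>0$. Choose $v,f_n\in F_+$ with $\|g-\iota v\|<\varepsilon$ and $\|g_n-\iota f_n\|<2^{-n}\varepsilon$. The sequence $w_n=v\wedge(f_1\vee\dots\vee f_n)$ is $\alpha$-Cauchy by (F4), and $\|g_n-\iota w_n\|\le2\varepsilon$. Hence $(g_n)$ is Cauchy, and the claim follows from (F1).

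By (F3), fix $\lambda\in G_+^*$ that is strictly positive on $[0,\iota u]\setminus\{0\}$.

**Step 2: carriers.** For a disjoint sequence $z=(z_m)$ in $[0,u]$ put
$$p_z(f)=\lim_{N\to\infty}\ \sup_{M\ge N}\Big\||f|\wedge\sum_{m=N}^Mz_m\Big\| .$$
This function is subadditive and monotone in $|f|$. Sums over successive intervals are disjoint, so $p_z\le\alpha$. Therefore $p_z$ induces a continuous function on $G$ with the same properties.

Its zero set in $G$ is a closed ideal, hence a projection band. Let $e_z$ be the component of $\iota u$ in the complementary band. Then:

- (i) $p_z(g)=0$ if and only if $g\perp e_z$.
- (ii) If $z$ lies in $[0,f]$ and $g\perp\iota f$, then $g\perp e_z$.
- (iii) If $z'$ is a subsequence of $z$ apart from finitely many terms, then $e_{z'}\le e_z$.

To see this, note first that $p_z(g)=0$ implies $g\perp e_z$ by definition. If $z$ lies in $[0,f]$, then $p_z(g)=p_z(|g|\wedge\iota f)$, which gives (ii). If $g\perp e_z$, the same identity with $f=u$ gives $p_z(g)\le p_z(\iota u-e_z)=0$, which completes (i). Finally, (iii) follows from $p_{z'}\le p_z$.

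**Step 3: steady sequences.** Call $z$ *steady* if $e_{z'}=e_z$ for all its subsequences $z'$. Every $z$ has a steady subsequence. Indeed, put $z^{(1)}=z$ and choose a subsequence $z^{(k+1)}$ of $z^{(k)}$ with
$$\lambda(e_{z^{(k+1)}})<\inf\{\lambda(e_{z'}):z'\text{ a subsequence of }z^{(k)}\}+1/k .$$
Let $z^*$ be the diagonal sequence and $z'$ a subsequence of it. By (iii), $\lambda(e_{z'})\ge\lambda(e_{z^*})-1/k$ for all $k$. Since $e_{z'}\le e_{z^*}$, strict positivity gives $e_{z'}=e_{z^*}$.

For steady $z$ and $f\ge0$,
$$\liminf\|f\wedge z_m\|=0\ \Longrightarrow\ \iota f\perp e_z.\tag{3}$$
Indeed, some subsequence $z'$ has $\sum\|f\wedge z'_m\|<\infty$, and then $p_{z'}(f)=0$.

**Step 4: the sequence.** By Zorn's lemma, take a maximal family of steady sequences $z^j$ in $[0,u]$ whose carriers $e_j=e_{z^j}$ are nonzero and pairwise disjoint. Since $\sum_j\lambda(e_j)\le\lambda(\iota u)$, the family is countable. Index it by an initial segment of $\mathbb N$ and put
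$$y_m=\sum_j2^{-j}z^j_m\in[0,u].$$

Suppose that $f\in[0,u]\setminus F^a$ and $\liminf\|f\wedge y_m\|=0$. By (3), $\iota f\perp e_j$ for all $j$. Choose a steady sequence $z$ in $[0,f]$ with $\inf\|z_m\|>0$. Then $e_z\neq0$ by (i), and $e_z\perp e_j$ for all $j$ by (ii). This contradicts maximality.

**Step 5: property $(*)$.** Fix $\varepsilon>0$ and $r\in\mathbb N$ with $2^{-r}\|u\|<\varepsilon$. There are disjoint $v_j\in[0,u]$, $j\le r$, with $\|\iota v_j-e_j\|<\varepsilon$. To obtain them, approximate $e_j$ closely by $\iota w_j$ with $w_j\in[0,u]$, and put $v_j=(w_j-\sum_{i\le r,\,i\ne j}w_i)^+$.

Since $p_{z^j}(\iota u-e_j)=0$, we have $p_{z^j}(u-v_j)<\varepsilon$. The vectors
$$t_m=\sum_{j\le r}2^{-j}(z_m^j\wedge v_j)\in[0,y_m]$$
are disjoint. Moreover, disjointness of $z^j$ gives
$$\sum_{m=N}^M(z^j_m-v_j)^+\le(u-v_j)\wedge\sum_{m=N}^Mz_m^j .$$
For large $N$ it follows that $\sup_M\|\sum_{m=N}^M(y_m-t_m)\|\le\varepsilon+2^{-r}\|u\|<2\varepsilon$. ∎

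**Proposition 6.** *Suppose that $F$ contains a positive disjoint sequence with norm bounded partial sums whose distance from $F^a$ is positive. Then $F$ contains a fragile sequence. In particular, this holds if $F/F^a$ is not order continuous.*

*Proof.* We begin with the last sentence. If $F/F^a$ is not order continuous, some interval $[0,qv]$ with $v\geq 0$ contains a disjoint sequence with norms bounded below. Lift it into $[0,v]$ and apply Lemma 1(2). The partial sums of the resulting sequence are dominated by $v$, so the hypothesis holds.

**Step 1.** We find $\gamma>0$, a positive disjoint sequence $(u_n)$ with $\|u_n\|\ge\gamma$ and $\|u_1+\dots+u_n\|\le1$, and a sequence $(y_m)$ in $[0,u]$, where $u=\sum2^{-n}u_n$. The sequence $(y_m)$ will have property $(*)$ and satisfy
$$\liminf_m\|f\wedge y_m\|>0\quad\text{whenever }0\le f\le u_n\text{ and }\|u_n-f\|<\gamma\text{ for some }n.\tag{4}$$

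Suppose first that all order bounded disjoint sequences are $\alpha$-null. Let $(u_n)$ be the given sequence, suitably scaled, and put $\gamma=\inf\|qu_n\|$. Take $(y_m)$ from Lemma 5. Every $f$ as in (4) satisfies $2^{-n}f\in[0,u]\setminus F^a$, so (4) holds.

Otherwise, there are $\gamma>0$ and a positive disjoint sequence $(u_n)$, dominated by a unit vector, with $\alpha(u_n)>2\gamma$. For each $n$ choose a disjoint sequence $(y_{n,m})_m$ in $[0,u_n]$ with $\|y_{n,m}\|>2\gamma$. The vectors $y_m=\sum_n2^{-n}y_{n,m}$ are disjoint, so $(*)$ is trivial. For $f$ as in (4) we have $y_{n,m}\le f\wedge y_{n,m}+(u_n-f)$. Hence $\|f\wedge y_m\|\ge2^{-n}\gamma$.

**Step 2.** Put $h_k=u_k+y_k$. Given $\varepsilon>0$, take $N$ and $(t_m)$ from $(*)$, with $N$ so large that $2^{1-N}\le\varepsilon$. Let
$$v=\sum_{n<N}2^{-n}u_n,\qquad d_k=u_k+t_k\wedge v\quad(k\ge N).$$
The $d_k$ are disjoint and $0\le d_k\le h_k$. The disjoint vectors $(t_k-v)^+$ are dominated by $u-v$. Therefore
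$$\sup_M\Big\|\sum_{k=N}^M(h_k-d_k)\Big\|\le2\varepsilon.\tag{5}$$
In particular $\|\sum_{k\ge N} a_k(h_k-d_k)\|\le2\varepsilon\max|a_k|$. We also have
$$\gamma\max|a_k|\le\Big\|\sum_{k\ge N} a_kd_k\Big\|\le2\max|a_k|.$$
Taking $\varepsilon=\gamma/4$ shows that a tail of $(h_k)$ is equivalent to the basis of $c_0$. Letting $\varepsilon\to0$ shows that this tail satisfies (2).

**Step 3.** Suppose that the span of this tail is not dispersed. By Lemma 3 there are a seminormalized block sequence $(g_l)$ and a disjoint sequence $(f_l)$ with $g_l-f_l\to0$. After rescaling, the coefficients of $g_l$ have maximal modulus $1$, attained at an index $k_l$.

Fix $\varepsilon$ and $N$ as in Step 2. Let $g_l=\sum_{k=N}^Ma_kh_k$, and put $\rho=\sum_{k=N}^M(h_k-d_k)$. Then
$$|g_l|\ge\Big|\sum a_kd_k\Big|-\rho\ge d_{k_l}-\rho\ge h_{k_l}-2\rho .$$
By (5), and since $\varepsilon$ is arbitrary, $(h_{k_l}-|g_l|)^+\to0$. So the disjoint vectors $f_l'=h_{k_l}\wedge|f_l|$ satisfy $h_{k_l}-f'_l\to0$.

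Fix $l$ with $\|h_{k_l}-f'_l\|<\gamma$. Put $n=k_l$ and $f=u_n\wedge f'_l$. Then $0\le u_n-f\le h_n-f_l'$, so (4) applies to $f$. But for $i\ne l$,
$$f\wedge y_{k_i}\le f'_l\wedge h_{k_i}\le h_{k_i}-f_i'\longrightarrow0\qquad(i\to\infty).$$
This contradicts (4). Hence the tail is fragile. ∎

## 5. The second obstruction

**Lemma 7.** *If $F$ contains a twisted sequence, then it contains one, $h_n=x_n+y_n$, with the following properties. We have $\|qx_n\|=1$, and there are $C\ge1$ and $w\in F_+$ such that $\|\sum a_nqx_n\|=1$ implies*
$$\Big\|\sum a_nx_n\Big\|\le C,\qquad\Big\|\sum a_ny_n\Big\|\le C,\qquad\Big\|\,\Big|\sum a_ny_n\Big|\wedge w\Big\|\ge\frac1C.\tag{6}$$
*In particular, $(h_n)$, $(x_n)$, $(y_n)$ and $(qx_n)$ are equivalent basic sequences.*

*Proof.* A block sequence of any twisted sequence has the form $g_l=\bar x_l+\bar y_l$, where $\bar x_l$ and $\bar y_l$ are the corresponding blocks of $(x_n)$ and $(y_n)$. Both $(\bar x_l)$ and $(\bar y_l)$ are disjoint, and $\bar y_l\in F^a$. By (1) and Lemma 2,
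$$\text{no seminormalized block sequence $g$ satisfies }\operatorname{dist}(\bar x_k,J(g))\to0.\tag{7}$$

In particular, no normalized block sequence has $qg_l\to0$. Hence $\|h\|\le C\|qh\|$ on the span of some tail of $(h_n)$, for some $C$. Pass to this tail, discard the zero terms, and rescale so that $\|qh_n\|=1$.

Replace $x_n$ by $h_n^{[|x_n|]}$ and $y_n$ by $h_n-h_n^{[|x_n|]}$. The new moduli are dominated by the old ones and also by $|h_n|$. With independent random signs $\epsilon_n$ we have $|a_kh_k|\le\mathbb E|\sum\epsilon_na_nh_n|$ for each $k$. Since the vectors $qh_n=qx_n$ are disjoint,
$$\Big\|\sum a_nx_n\Big\|\le\Big\|\bigvee|a_nh_n|\Big\|\le\mathbb E\Big\|\sum\epsilon_na_nh_n\Big\|\le C\Big\|\sum a_nqx_n\Big\| .$$
The same estimate holds for $(y_n)$.

Put $w=\sum2^{-n}|x_n|$. Suppose that the last inequality in (6) fails on every tail, for every constant. Then there is a block sequence with $\|q\bar x_l\|=1$ and $|\bar y_l|\wedge w\to0$. Each $|\bar x_k|$ is dominated by a multiple of $w$ and is disjoint from $\bar x_l$ for $l\ne k$. Thus $\bar x_k\in J(g)$ for all $k$, contrary to (7). So (6) holds after passing to a further tail and increasing $C$. ∎

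**Proposition 8.** *If $F$ contains a twisted sequence, then it contains a fragile sequence.*

*Proof.* Take $x_n+y_n$ as in Lemma 7. By (F2), the closed ideals $F^a\cap\{x_n\}^{dd}$ are pairwise disjoint projection bands of $F^a$. Let $P_n$ be their band projections. If $y\in F^a$ and $P_ny=0$, then $y\perp x_n$, because $|y|\wedge|x_n|$ lies both in the band and in its complement. Put
$$R=\sum_n2^{-n}P_n:F^a\to F^a,\qquad h'_k=x_k+Ry_k .$$
We have $|Ry|=R|y|\le|y|$ and $qh_k'=qx_k$. By (6), $(h_k')$ is a basic sequence equivalent to $(qx_k)$.

For fixed $N$, the vectors
$$d_k=x_k+\sum_{n<N}2^{-n}P_ny_k\qquad(k\ge N)$$
are disjoint. They satisfy
$$\Big\|\sum_{k\ge N}a_k(h_k'-d_k)\Big\|\le2^{1-N}\Big\|\sum_{k\ge N} a_ky_k\Big\|\le2^{1-N}C\Big\|\sum_{k\ge N} a_kh'_k\Big\| ,$$
which gives (2).

It remains to show that $[h'_k]$ is dispersed. If it is not, Lemma 3 gives a seminormalized almost disjoint block sequence $g'_l=\bar x_l+R\bar y_l$. By Lemma 2 and (1), there are $z_k\in J(g')$ with $\bar x_k-z_k\to0$. We may assume that $|z_k|\le|\bar x_k|$.

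The block sequence $g_l=\bar x_l+\bar y_l$ is also seminormalized. Fix $k$, and choose $r$ with $\bar x_k\in\operatorname{span}\{x_1,\dots,x_r\}$. For $l\ne k$, the vector $z_k$ is disjoint from $\bar x_l$ and from $\bar y_l-\sum_{n\le r}P_n\bar y_l$. Consequently
$$|z_k|\wedge|g_l|\le|z_k|\wedge\sum_{n\le r}P_n|\bar y_l|\le2^r\big(|z_k|\wedge|R\bar y_l|\big)\le2^r\big(|z_k|\wedge|g_l'|\big).$$
The right side tends to $0$ as $l\to\infty$. Thus $z_k\in J(g)$ for all $k$, contrary to (7). ∎

## 6. Proof that (h) implies (a)

We saw in Section 3 that an operator complementing $\tau$ is DNS. Assume (h), and suppose that $T$ is DNS but does not complement $\tau$.

We choose unit vectors $h_k$ and vectors $b_k\in F^a$ inductively. Given the earlier terms, put $s_k=4^k\sum_{i<k}|h_i|$. Since $F/F^a$ is order continuous, $qs_k$ may be used as $b$ in the definition of $\tau$. So there is a unit vector $h_k$ with
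$$\|Th_k\|<2^{-k},\qquad\||qh_k|\wedge qs_k\|<2^{-k},\qquad\Big\||h_k|\wedge4^k\sum_{i<k}|b_i|\Big\|<2^{-k}.$$
The truncation $t_k=h_k^{[s_k]}$ has $\|qt_k\|<2^{-k}$. Choose $b_k\in F^a$ with $\|t_k-b_k\|<2^{-k}$ and $|b_k|\le|t_k|\le|h_k|$.

Lemma 1(1), applied to $(h_k)$, gives a disjoint sequence $(x_k)$ with $\|h_k-x_k-b_k\|\le2\cdot2^{-k}$. Applied to $(b_k)$, it gives a disjoint sequence $(y_k)$ in $F^a$ with $\|b_k-y_k\|\le2\cdot2^{-k}$. Thus $g_k=x_k+y_k$ satisfies
$$\|g_k\|\to1,\qquad\sum\|Tg_k\|<\infty .$$

Suppose that $qg_k\to0$ along a subsequence. By (1) and Lemma 2, a further subsequence is almost disjoint, which is impossible because $T$ is DNS. So, after discarding finitely many terms, $\|qg_k\|\ge c>0$.

The $qg_k$ are disjoint, so $c|a_k|\le\|\sum_ja_jg_j\|$ for every $k$. Hence $H=[g_k]$ is infinite-dimensional, and $(g_k)$ has uniformly bounded biorthogonal functionals $g_k^*\in H^*$. It follows that $T|_H=\sum g_k^*\otimes Tg_k$ is compact.

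Since $(g_k)$ is not twisted, $H$ contains a normalized almost disjoint sequence $(z_l)$. Passing to a subsequence, we may assume that $(Tz_l)$ converges. The differences $z_{2l}-z_{2l-1}$ are almost disjoint and eventually seminormalized, and $T$ maps them to a null sequence. This contradiction completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

**(1)** Combine Proposition 6 and Lemma 4.

**(2)** By Lemma 7 there is no twisted sequence, so (h) holds.

**(3)** Sufficiency follows from part 2. If $F$ is not order continuous, take a normalized disjoint sequence $(z_m)$ in an interval $[0,v]$. Partition $\mathbb N$ into infinite sets $A_n$, and put $u_n=\sup_{m\in A_n}z_m$. These vectors are disjoint and lie in $[0,v]$, and $\|qu_n\|\ge\alpha(u_n)\ge1$. Apply part 1.

**(4)** Sufficiency follows from part 2. If $F/F^a$ is infinite-dimensional, it contains a positive normalized disjoint sequence. By Lemma 1(2) this lifts to a bounded positive disjoint sequence. In an AM-space such a sequence has bounded partial sums. Apply part 1.

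**(5)** Let $F=C(K,X)$, and let $K'\neq\emptyset$ be the set of non-isolated points of $K$. Every neighborhood of a point $t\in K'$ contains infinitely many disjoint nonempty open sets. Multiplying $|f|$ by Urysohn functions supported in such sets shows that
$$\|qf\|\ge\alpha(f)\ge\|f(t)\|\qquad(t\in K').\tag{8}$$

If $K'$ is infinite, take disjoint continuous functions $\psi_n:K\to[0,1]$, each equal to $1$ at some point of $K'$. Part 1 applies to $u_n=\psi_n\otimes x$, for any $x>0$ in $X$. If $X$ is not a KB-space, it contains a positive disjoint sequence equivalent to the basis of $c_0$ [MN, Theorem 2.4.12]. Part 1 then applies to the corresponding constant functions.

Conversely, let $K'$ be finite and let $X$ be a KB-space. Put $\Gamma=K\setminus K'$. The functions vanishing on $K'$ form the order continuous ideal $c_0(\Gamma,X)$, which equals $F^a$ by (8). So $F/F^a\cong X^{K'}$ is a KB-space, and in particular is order continuous.

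Suppose that $F$ contains a twisted sequence, and take it as in Lemma 7. Let $e\in X_+$ be the supremum of a finite $\frac1{2C}$-net in the compact set $w(K)$. Then $\|(w(t)-e)^+\|\le\frac1{2C}$ for all $t$. By (6),
$$\sup_{t\in\Gamma}\Big\|\,\Big|\sum a_ny_n(t)\Big|\wedge e\Big\|\ge\frac1{2C}\quad\text{whenever }\Big\|\sum a_nqx_n\Big\|=1.\tag{9}$$

The functions $\varphi_n(t)=\||y_n(t)|\wedge e\|$ belong to $c_0(\Gamma)$. They tend to zero pointwise, since $(y_n(t))_n$ is disjoint and $X$ is order continuous. After passing to a subsequence, there are disjoint finite sets $\Gamma_n$ with $\varphi_n\le2^{-n}/(4C)$ outside $\Gamma_n$.

In (9) we have $|a_n|\le1$, so $\||a_ny_n(t)|\wedge e\|\le\min\{C|a_n|,\varphi_n(t)\}$. The left side of (9) is therefore at most $C\max|a_n|+\frac1{4C}$. By homogeneity,
$$\max|a_n|\le\Big\|\sum a_nqx_n\Big\|\le4C^2\max|a_n|$$
for all coefficients. So $F/F^a$ contains $c_0$, a contradiction. Hence (h) holds. ∎

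## 8. Two examples

### The quotient $F/F^a$ does not determine DNS-stability

The lattice $c(\ell_2)$ is DNS-stable, and its quotient by the order continuous part is $\ell_2$. We construct a lattice with the same quotient that contains a twisted sequence.

Let $\Omega=\{(k,s)\in\mathbb N^2:s\le k\}$. Call a finite set $A\subset\Omega$ *admissible* if its points have distinct first coordinates and $\sum_{(k,s)\in A}4^{-s}\le1$. Let $L$ be the Banach lattice of functions on $\Omega$ for which
$$\|f\|=\sup_{A\text{ admissible}}\Big(\sum_{\omega\in A}|f(\omega)|^2\Big)^{1/2}$$
is finite. Let $Z\subset L^a$ be the closure of the finitely supported functions. Put $u(k,s)=2^{-s}$, so that $\|u\|\le1$. Let $f_k\in Z$ be the indicator of $\{(k,s):s\le k\}$.

If $\sum a_k^2=1$, then
$$\Big\|\sum a_kf_k\Big\|\le1,\qquad\Big\|\,\Big|\sum a_kf_k\Big|\wedge u\Big\|^2\ge\frac14\Big(1-\sum_{k\ge1}4^{-k}\Big)=\frac16.\tag{10}$$
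The first inequality is clear. For the second, whenever $|a_k|\ge2^{-k}$ choose $s_k\le k$ with $|a_k|/2\le2^{-s_k}\le|a_k|$. The points $(k,s_k)$ form an admissible set, which gives the bound.

The space $F_0=Z+\mathbb Ru$ is a closed sublattice of $L$. Applying (10) to successive blocks shows that $u\notin F_0^a$, so $F_0^a=Z$. Let $F=\ell_2(F_0)$. Then $F^a=\ell_2(Z)$ and $F/F^a\cong\ell_2$.

Let $x_k\in F$ have $u$ in coordinate $k$ and $0$ elsewhere, and let $y_k=(2^{-n}f_k)_n\in F^a$. Both sequences are disjoint, and $(x_k+y_k)$ is equivalent to the basis of $\ell_2$.

Let $g$ be a block sequence of $(x_k+y_k)$ whose coefficients are normalized in $\ell_2$. For fixed $n$ and large $l$, (10) gives $\|x_n\wedge|g_l|\|\ge2^{-n}/\sqrt6$. So the ideal $J(g)\supset F^a$ contains no $x_n$, and therefore $J(g)=F^a$. Hence $\operatorname{dist}(g_k,J(g))=\operatorname{dist}(u,Z)>0$ for all $k$. By Lemmas 2 and 3, $(x_k+y_k)$ is twisted.

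### Interior points need not be strictly DNS

We construct a projection $T$ on $\ell_\infty$ that is an interior point of the DNS operators but is not strictly DNS. Its kernel is a gap-interior point of the dispersed subspaces but is not strictly dispersed.

Partition $\mathbb N$ into infinite sets $V_k$. Let $\Gamma$ be the countable set of the following functionals on $\ell_\infty$:

- the coordinate functionals $\delta_v$;
- $\delta_v+\delta_w$, where $v$ and $w$ lie in different sets $V_k$;
- $\delta_v+\frac1k(\delta_{w_1}+\dots+\delta_{w_k})$, where $v,w_1,\dots,w_k$ are distinct points of $V_k$.

On $F=\ell_\infty(\Gamma)$ define $Pf(\gamma)=\gamma\big((f(\delta_v))_v\big)$. This is a projection of norm at most $2$. Put $T=I-P$ and $H=\ker T$.

Fix $k\ge2$. For $v\in V_k$, the function $\gamma\mapsto\gamma(1_{\{v\}})$ lies in $H$ and takes only the values $0$, $\frac1k$ and $1$. The sets where these functions equal $1$ are pairwise disjoint. Their indicators form a normalized disjoint sequence within $1/k$ of $H$. So $H$ is not strictly dispersed, and $T$ is not strictly DNS.

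We claim that $\|T|_{[f_l]}\|\ge\frac13$ for every normalized disjoint sequence $(f_l)$. Suppose not. Then $\|Pf_l\|>\frac23$, so after changing signs there are distinct $v_l$ with $f_l(\delta_{v_l})\ge\frac13$. There are two cases.

- If some $v_i$ and $v_j$ lie in different sets $V_k$, take $\gamma=\delta_{v_i}+\delta_{v_j}$, $f=f_i$ and $f'=f_j$.
- If all $v_l$ lie in one $V_k$, take $\gamma=\delta_{v_1}+\frac1k\sum_{i=2}^{k+1}\delta_{v_i}$, $f=f_1$ and $f'=\sum_{i=2}^{k+1}f_i$.

In both cases $f$ and $f'$ are disjoint unit vectors of $[f_l]$ with $Pf(\gamma),Pf'(\gamma)\ge\frac13$. One of them vanishes at $\gamma$, so its image under $T$ has norm at least $\frac13$. This proves the claim.

If $T+S$ is not DNS, there are normalized disjoint sequences with $\sum\|(T+S)f_l\|$ arbitrarily small. The claim then gives $\|S\|\ge\frac13$. Likewise, if $H'$ is not dispersed, there are normalized disjoint sequences with $\sum\operatorname{dist}(f_l,H')$ arbitrarily small. Since $\|Tf\|\le3\operatorname{dist}(f,H)$, the claim shows that the gap between $H$ and $H'$ is at least $\frac19$.
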